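# The location of the supremum of a stationary field: sharp bounds in every dimension and a complete description on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samorodnitsky and Shen proved that the location of the supremum of a stationary process on an interval has an interior density obeying a universal pointwise bound and total variation constraints. We extend their theorem to every convex body in every dimension. The optimal pointwise bound is a packing density. The variation constraints become a single divergence inequality, which yields a sharp bound with a mean curvature term. On the line we also determine exactly which families of laws, over all interval lengths simultaneously, come from a stationary process.

## 1. Results

### Setting

Let $X$ be a real random field on $\mathbb R^d$ with upper semicontinuous (usc) paths. Path space carries the σ-field generated by the maxima over compact sets; for continuous paths this is the usual one. We always assume that $X$ has stationary increments: the law of $X(z+\cdot)-X(z)$ does not depend on $z$. Stationary fields are a special case.

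Write $p\succ q$ if $X(p)>X(q)$, or if $X(p)=X(q)$ and $p$ precedes $q$ lexicographically. Every nonempty compact set $C$ has a *top* $\tau(C)$ in this total order. For $d=1$ it is the leftmost maximizer.

Fix a convex body $K$, with interior $K^\circ$ and outer unit normal $n$. Put $\tau=\tau(K)$ and let $F$ be its law. Volume is denoted by $|\cdot|$, and integrals over $\partial K$ use surface measure.

### Previous results

For stationary $X$ and $K=[0,T]$, Samorodnitsky and Shen [SS1, Theorem 3.1] proved that $F$ has a càdlàg density $f$ on $(0,T)$, with limits at the endpoints, and that
$$f(t)\le\max\Big(\frac1t,\frac1{T-t}\Big),\qquad \mathrm{TV}_{(t_1,t_2)}(f)\le \sum_{i=1,2}\min\big(f(t_i),f(t_i-)\big).\tag{1}$$
They also proved one-sided variation bounds at the endpoints, and that $\inf f>0$ if the maximizer is a.s. unique. The best later results known to me are these.

* The bounds extend to other random locations [SS3] and to processes with stationary increments [S1].
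* For **one fixed** $T$, [SS2] characterizes the densities arising from continuous stationary processes with a unique maximizer and a finite intensity of local maxima.
* Shen [S2], for self-similar processes, and Luo, Shen and Shen [LSS], in general, represent the densities for all $T$ by a single measure. This is a necessary condition.
* For $d\ge2$, Aurzada and Helmer [AH, §2] prove that a density exists inside a ball. Their proof gives $f(x)\le C_d(1-|x|)^{-d}$ in the unit ball. They also prove existence on homogeneous manifolds.

To my knowledge, the following are new: Theorems 1 and 2 for $d\geq2$, Proposition 3, and the sufficiency statements of Theorem 4.

### The optimal pointwise bound

Let $C$ be a convex body with $0\in C^\circ$. Call $p_1,\dots,p_N$ a *$C$-chain* if $p_i-p_j\notin C^\circ$ for all $i<j$. Let $N_C(R)$ be the greatest length of a $C$-chain in $[0,R]^d$, and set
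$$\alpha(C)=\limsup_{R\to\infty}R^{-d}N_C(R).$$
Then $\alpha$ decreases as $C$ grows, and $\alpha(\lambda C)=\lambda^{-d}\alpha(C)$. If $S=-S$, the $S$-chains are the centres of packings by translates of $S/2$. Hence $\alpha(S)=2^d\Delta(S)/|S|$, where $\Delta(S)$ is the translative packing density of $S$.

**Theorem 1.** *On $K^\circ$ the law $F$ has a density $f$, and*
$$f(x)\le\alpha(K-x)\quad\text{for a.e. }x.$$
*This is optimal at every point. For each $x\in K^\circ$ and $a<\alpha(K-x)$, some continuous stationary field with an a.s. unique maximizer on $K$ has $f\ge a$ a.e. near $x$.*

*With $S_x=(K-x)\cap(x-K)$ we have $\alpha(K-x)\le 2^d\Delta(S_x)/|S_x|$, with equality for all $x$ if $K$ is a ball or a box. For the box $\prod_k[0,T_k]$ and the unit disc, respectively, the optimal bounds are*
$$\prod_{k}\max\Big(\frac1{x_k},\frac1{T_k-x_k}\Big)\qquad\text{and}\qquad \frac{2}{(1-|x|)^{3/2}(3+|x|)^{1/2}}.$$

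In the unit ball, $|S_x|\asymp(1-|x|)^{(d+1)/2}$ and $2^{-d}\le\Delta(S_x)\le1$. So the exponent $d$ from [AH] improves to the optimal exponent $(d+1)/2$. At the centre of the ball, finding the optimal bound is exactly the sphere packing problem.

### The variation inequality

Let $B$ be a convex body with support function $h_B$. Call a Lipschitz map $\xi:K\to B$ *admissible* if:

1. $\langle\xi(x),u\rangle=h_B(u)$ for every $x\in\partial K$ and every outer normal $u$ of $K$ at $x$;
2. $\operatorname{div}\xi$ has a bounded Borel version on $K$, which we use, that is continuous at every point of $\partial K$;
3. either $\operatorname{div}\xi$ is constant on $\partial K$, or $X$ a.s. has a unique maximizer on $K$.

For a vector measure $\sigma$, write $h_B(\sigma)$ for the measure $h_B(d\sigma/d|\sigma|)\,|\sigma|$.

**Theorem 2.** *The density $f$ has locally bounded variation in $K^\circ$. For every $B$ and every admissible $\xi:K\to B$,*
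$$\int_{K^\circ}\big[h_B(Df)-\langle\xi,Df\rangle\big]\ \le\ E\operatorname{div}\xi(\tau),\tag{2}$$
*and the measure in brackets is nonnegative. If $0\in K^\circ$, the following also hold.*

*(i) For $0<r<1$,*
$$\int_{rK^\circ}h_K(Df)\le\Big(\frac1{1-r}+d-1\Big)P(\tau\notin rK).$$

*(ii) The limit $f^*(y)=\operatorname{ess\,lim}_{r\uparrow1}f(ry)\in[0,\infty]$ exists for a.e. $y\in\partial K$. Moreover, $|Df|(K^\circ)<\infty$ if and only if $\int_{\partial K}f^*<\infty$.*

*(iii) We have*
$$\int_{K^\circ}h_K(Df)\le\int_{\partial K}f^*h_K(n)+(d-1)P(\tau\in\partial K).$$

*(iv) If $\partial K$ is $C^2$, $H$ is the sum of its principal curvatures, and the maximizer is a.s. unique, then*
$$|Df|(K^\circ)\le\int_{\partial K}f^*+E\big[H(\tau);\,\tau\in\partial K\big].$$

For $K=[0,T]$ this contains the variation bounds of [SS1]. Take $B=[-1,1]$. Let $\xi$ rise linearly from $-1$ to $0$ on a short interval on either side of $t_1$, rise from $0$ to $1$ on a short interval on either side of $t_2$, and be constant on the remaining pieces. Shrinking these intervals in (2) gives the second bound in (1). A single rise from $-1$ to $1$ next to $t$ gives
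$$\mathrm{TV}^+_{(0,t)}(f)+\mathrm{TV}^-_{(t,T)}(f)\le\min\big(f(t),f(t-)\big).$$
Thus Theorems 1 and 2 contain all of [SS1, Theorem 3.1] except positivity. Positivity does not extend.

**Proposition 3.** *Let $d\ge2$ and let $K$ be the unit ball.*

*(a) Equality can hold in Theorem 2(iii) and (iv), with both terms on the right positive and finite. Neither coefficient on the right of (iii) can be lowered, even for stationary fields.*

*(b) There is a smooth stationary field with an a.s. unique maximizer on $K$ and $f\equiv0$.*

### All families of laws on the line

**Theorem 4.** *For each $T>0$ let $F_T$ be a probability measure on $[0,T]$. There is a stationary usc process with $\tau([0,T])\sim F_T$ for every $T$ if and only if*
$$F_T(dt)=a(T)\delta_0(dt)+b(T)\delta_T(dt)+\nu(l>t,\ r>T-t)\,1_{(0,T)}(t)\,dt\quad\text{for all }T,\tag{3}$$
*where $\nu$ is a Borel measure on pairs $(l,r)\in(0,\infty)\times(0,\infty]$, and $a,b\ge0$ are nonincreasing with $b(\infty)=0$.*

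*The process can be chosen to have an a.s. unique maximizer on each fixed interval if and only if, in addition, one can take $a(\infty)=0$ and $\nu(r=\infty)=0$.*

This is exactly the class of processes in [SS1, Theorem 3.1]. So every constraint on the laws $F_T$, for one length or for several, follows from (3) and the fact that each $F_T$ has mass one.

## 2. Proof of Theorem 1

**Upper bound.** Fix $x\in K^\circ$ and $0<\lambda<1$, and put $C=K-x$. Choose $\varepsilon>0$ such that $\lambda C\subset K-y$ whenever $|y-x|<\varepsilon$. Let $A$ be a Borel subset of this ball, and define
$$Z=\{z\in[0,R]^d:\tau(K+z)-z\in A\},\qquad \mathcal P=\{\tau(K+z):z\in Z\}.$$
Each $p\in\mathcal P$ is the top of a set containing $p+\lambda C$. So any finite subset of $\mathcal P$, listed in decreasing order, is a $\lambda C$-chain. It lies in a cube of side $R+2\varepsilon$.

Since $Z\subset\bigcup_{p\in\mathcal P}(p-A)$, Fubini's theorem gives
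$$R^dF(A)=E|Z|\le N_{\lambda C}(R+2\varepsilon)\,|A|.$$
Hence $F(A)\le\lambda^{-d}\alpha(C)|A|$, which proves absolute continuity. Letting $\lambda\uparrow1$ gives the bound at every Lebesgue point of $f$.

**Optimality.** We extend the periodic construction of [SS1, §4]. Choose $\lambda>1$ with $\alpha(\lambda C)>a$. For a suitable large $R$ there is a $\lambda C$-chain $p_1,\dots,p_N$ in $[0,R]^d$ with $N>aL^d$, where $L=R+2\operatorname{diam}K$.

Take $\eta>0$ so small that the following hold.

* The balls of radius $\eta$ about the points $p_j+Lk$, $k\in\mathbb Z^d$, are disjoint.
* If $|y-x|<\eta$, then $y\in K^\circ$, and the window $p_j+K-y$ misses the balls about $p_1,\dots,p_{j-1}$ and all balls with $k\ne0$.

This is possible because $C\subset(\lambda C)^\circ$. Define
$$g(t)=\sum_{j,k}\Big(\frac{N+1-j}{N}-\frac{|t-p_j-Lk|}{\eta}\Big)_+,\qquad e(t)=\Big(\cos\frac{2\pi t_i}L,\ \sin\frac{2\pi t_i}L\Big)_{i\le d}.$$
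Let $V$ be uniform on a ball about $0$ in $\mathbb R^{2d}$. Take this ball so small that $w=\langle V,e\rangle$ has sup norm below $1/(2N)$ and Lipschitz constant below $1/\eta$. Then $p_j$ is the unique maximizer of $g+w$ on each of the windows $p_j+K-y$ above.

Let $X=(g+w)(\cdot+U)$, with $U$ independent of $V$ and uniform on $[0,L)^d$. This field is continuous and stationary. It has $\tau=y$ whenever $|y-x|<\eta$ and $U\equiv p_j-y \pmod{L\mathbb Z^d}$ for some $j$. Thus $f\ge N/L^d>a$ a.e. near $x$.

For fixed $U$, the function $v\mapsto\max_{K+U}(g+\langle v,e\rangle)$ is convex, hence differentiable a.e. Every maximizer $p$ gives a subgradient $e(p)$. Since $e$ is injective on $K+U$, the maximizer is a.s. unique.

**Balls and boxes.** The inequality $\alpha(K-x)\le\alpha(S_x)$ follows from $S_x\subset K-x$.

For the unit ball, $S_x=\{v:|v+x|\le1,\ |v-x|\le1\}$. If $\langle v,x\rangle\ge0$ and $v\in(K-x)^\circ$, then $v\in S_x^\circ$. So any $S_x$-chain, sorted by decreasing $\langle p,x\rangle$, is a $(K-x)$-chain. This gives equality.

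For the box, reflect so that $x_k\le T_k-x_k$ for all $k$. Then $\alpha(S_x)=\prod x_k^{-1}$. Vectors of the lattice $\prod x_k\mathbb Z$ that lie in $(K-x)^\circ$ have no negative coordinate. So lattice points in increasing lexicographic order form $(K-x)$-chains, and equality holds again.

**The disc.** We use two classical facts about a symmetric planar convex body $S$. Its translative packing density is attained by a lattice [R]. The least determinant of a lattice with no nonzero point in $S^\circ$ is the minimum of $|\det(u,v)|$ over $u,v,u+v\in\partial S$ [GL, §22]. This minimum is therefore $1/\alpha(S)$.

Let $S=S_x$ and $s=|x|$. Choosing two of $u,v,-u-v$, and changing both signs if necessary, we may assume $\langle u,x\rangle,\langle v,x\rangle\ge0$. Then $u+x$, $v+x$ and $u+v+x$ are unit vectors.

Let $m$ be the midpoint of the first two, and put $c=|m|$. The third is $2m-x$, so
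$$0<2c\le1+s,\qquad 4c^2-4\langle m,x\rangle=1-s^2.$$
The chord from $u+x$ to $v+x$ has length $2\sqrt{1-c^2}$. The distance from $x$ to its line is $(1-s^2)/(4c)$. Therefore
$$|\det(u,v)|=(1-s^2)\frac{\sqrt{1-c^2}}{2c}\ \ge\ \tfrac12(1-s)^{3/2}(3+s)^{1/2}.$$
Equality is attained by the chord whose midpoint has length $(1+s)/2$ and the direction of $x$ (any direction if $x=0$). For this chord, $u$, $v$ and $u+v$ do lie on $\partial S_x$. ∎

## 3. Proof of Theorem 2

As in [SS1], we compare nested windows. The mass on $\partial K$ obstructs a direct comparison, so we first replace $X$ by an ordered point process. The next lemma lets us pass back to $X$.

**Lemma 5.** *Almost surely: (a) $\sup_{K^\circ}X=\max_KX$; (b) if $K^\circ$ has a top point, that point is $\tau$.*

*Proof.* For any $E\subset\mathbb R^d$, let $N(E)$ be the set of $z$ such that $E$ meets $z+K$ but not $z+K^\circ$. This set lies in the closed set $\Gamma=\mathbb R^d\setminus(E-K^\circ)$. Each $z\in N(E)$ belongs to a convex body $p-K$ whose interior misses $\Gamma$, so $z$ is not a density point of $\Gamma$. Hence $N(E)$ is Lebesgue null.

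Fix a path. If (a) fails for $z+K$, then $z\in N(\{X>c\})$ for some rational $c$. If (b) fails for $z+K$, and $q$ is the top of $z+K^\circ$, then $z\in N(\{p:p\succ q\})$. There are only countably many such $q$, since each is the top of a closed ball with rational centre and radius.

So both statements hold for a.e. translate of $K$. Fubini's theorem and stationarity of increments finish the proof. ∎

**Lemma 6.** *Every admissible $\psi:K\to B$ satisfies $E\operatorname{div}\psi(\tau)\ge0$.*

*Proof. Step 1: discretization.* Tile space by closed cubes of side $1/j$, shifted uniformly and independently of $X$. Let $\Pi_j$ be the set of tops of these cubes. Then $(\Pi_j,\succ)$ is a stationary ordered point process of finite intensity. For large $j$ the body $K$ always contains a cube. Let $\tau_j$ be the top of $\Pi_j\cap K$.

For a compact set $C\ni0$, define
$$I_j(C)=E\,\#\{p\in\Pi_j\cap[0,1)^d:\ p\text{ is the top of }\Pi_j\cap(p+C)\}.$$
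This decreases as $C$ grows. By the refined Campbell formula [LP, Chapter 9], for every convex body $K'$ containing a translate of $K$, the top of $\Pi_j\cap K'$ has probability density $y\mapsto I_j(K'-y)$ on $K'$. In particular, it puts no mass on the boundary.

*Step 2: deformation.* For $\varepsilon>0$ put $K'=K+\varepsilon B$ and $\Phi(x)=x+\varepsilon\psi(x)$. We claim that $\Phi$ maps $K$ onto $K'$.

Given $y\in K'$, Brouwer's theorem provides $x\in K$ that is the nearest point of $K$ to $y-\varepsilon\psi(x)$. Suppose $u=y-\Phi(x)\neq0$. Then $x\in\partial K$ and $u$ is an outer normal at $x$, so
$$\langle y,u\rangle=h_K(u)+\varepsilon h_B(u)+|u|^2>h_{K'}(u).$$
This is impossible, which proves the claim.

Since $\psi(x)\in B$, we have $K-x\subset K'-\Phi(x)$ for all $x\in K$. The area formula now gives
$$1=\int_{K'}I_j(K'-y)\,dy\le\int_KI_j(K'-\Phi(x))\,|\det D\Phi|\,dx\le\int_KI_j(K-x)\,|\det D\Phi|\,dx.$$
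The last integral equals $1+\varepsilon E\operatorname{div}\psi(\tau_j)+O(\varepsilon^2)$. Hence $E\operatorname{div}\psi(\tau_j)\ge0$.

*Step 3: the limit.* If $q\in K^\circ$, then for large $j$ a cube containing $q$ lies in $K$, so $\tau_j\succeq q$. In particular, if $\tau\in K^\circ$, then $\tau_j=\tau$ eventually.

Suppose $\tau\in\partial K$. By Lemma 5(a), $X(\tau_j)\to\max_KX$. By upper semicontinuity, all limit points of $(\tau_j)$ are maximizers. They all lie on $\partial K$. Otherwise a compact set $C\subset K^\circ$ would contain infinitely many $\tau_j$, and $\tau(C)$ would be the top of $K^\circ$, contrary to Lemma 5(b).

By conditions 2 and 3, $\operatorname{div}\psi(\tau_j)\to\operatorname{div}\psi(\tau)$ a.s. Bounded convergence completes the proof. ∎

**Local bounded variation.** Translate so that $0\in K^\circ$, and let $\rho$ be the gauge of $K$. For $0<r<1$ define $\xi_r:K\to K$ by
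$$\xi_r(x)=\frac{(\rho(x)-r)_+}{1-r}\,\frac{x}{\rho(x)},\qquad \xi_r(0)=0.$$
Since $\langle x,\nabla\rho\rangle=\rho$ a.e.,
$$\operatorname{div}\xi_r=1_{\{\rho>r\}}\Big(\frac1{1-r}+(d-1)\frac{\rho-r}{(1-r)\rho}\Big)\le1_{\{\rho>r\}}\Big(\frac1{1-r}+d-1\Big).\tag{4}$$
Thus $\xi_r$ is admissible with $B=K$. So is $\xi_r+\eta$, for every $K$-valued $C^1$ field $\eta$ with compact support in $rK^\circ$. Lemma 6 gives
$$-\int f\operatorname{div}\eta\le E\operatorname{div}\xi_r(\tau)<\infty.$$
Since $K$ contains a ball about $0$, this shows that $f\in BV(rK^\circ)$.

**Proof of (2) and (i).** The measure in (2) is nonnegative because $\xi$ takes values in $B$. Let $\chi\in C^1_c(K^\circ;[0,1])$ and $\eta\in C^1(K^\circ;B)$. The field $\xi+\chi(\eta-\xi)$ is admissible. Lemma 6 and integration by parts give
$$\int\chi\,\langle\eta-\xi,Df\rangle\le E\operatorname{div}\xi(\tau).$$
Choose a Borel $B$-valued field $\eta_0$ with $\langle\eta_0,Df\rangle=h_B(Df)$. It is a limit in $L^1(\chi|Df|)$ of smooth $B$-valued fields: approximate by continuous fields, project onto $B$, and mollify. Passing to this limit and then letting $\chi\uparrow1$ proves (2). Taking $\xi=\xi_r$ and using (4) proves (i).

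**Proof of (ii).** The field $\xi(x)=x/\max(\rho(x),1/2)$ is admissible with $B=K$, and its divergence on $\partial K$ is $d-1$. Since $h_K\ge0$, inequality (2) shows that the negative part of $\langle\xi,Df\rangle$ has finite mass.

On the shell $\{1/2<\rho<1\}$, the field $\xi$ is radial, with length bounded above and below. For $y\in\partial K$, let $V^\pm(y)$ be the essential positive and negative variations of $r\mapsto f(ry)$ on $(1/2,1)$. Apply the slicing theorem for BV functions [AFP, §3.11] in polar coordinates. It shows that $\int_{\partial K}V^\pm$ is comparable to the mass of $\langle\xi,Df\rangle^\pm$ on the shell.

Thus $V^-$ is integrable, and for a.e. $y$ the limit
$$f^*(y)=\operatorname{ess\,lim}_{r\downarrow1/2}f(ry)+V^+(y)-V^-(y)$$
exists. The first term is bounded, by Theorem 1. So $f^*$ is integrable exactly when $\langle\xi,Df\rangle$ is a finite measure. By (2), and because $h_K(u)\ge c|u|$ for some $c>0$, this happens exactly when $|Df|(K^\circ)<\infty$.

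**Proof of (iii) and (iv).** We may assume $f^*$ is integrable, since otherwise both right-hand sides are infinite. Then $f\in BV(K^\circ)$. Also $f(r\,\cdot)\to f^*$ in $L^1(\partial K)$ as $r\uparrow1$ outside a null set, so $f^*$ is the trace of $f$. For admissible $\xi$, the Gauss–Green formula [AFP, §3.8] reads
$$\int_{K^\circ} f\operatorname{div}\xi+\int_{K^\circ}\langle\xi,Df\rangle=\int_{\partial K}f^*h_B(n).$$
Substituting into (2) gives
$$\int_{K^\circ}h_B(Df)\le\int_{\partial K}f^*h_B(n)+E[\operatorname{div}\xi(\tau);\,\tau\in\partial K].$$
The field used for (ii) gives (iii).

For (iv), let $B$ be the unit ball. Take $\xi=-\nabla\operatorname{dist}(\cdot,\partial K)$ near $\partial K$, cut off smoothly further inside. This field is $C^1$, and $\operatorname{div}\xi=H$ on $\partial K$. ∎

## 4. Proof of Proposition 3

**(a)** The example is a periodic version of Matheron's dead leaves model. Take an irrational $\delta>0$ so small that every unit ball meets $\Lambda=\delta\mathbb Z^d$. Take $L\in\delta\mathbb N$ with $L>2$, and let $\mathcal L=\mathbb R\times L\mathbb Z^{d-1}$, a union of parallel lines.

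Let $g$ equal $2$ on $\mathcal L$, $1$ on $\Lambda\setminus\mathcal L$, and $0$ elsewhere. Let $\ell$ be a linear form of norm at most $1/4$ that is injective on $\Lambda$. Put $X=(g+\ell)(\cdot+U)$, with $U$ uniform on $[0,L)^d$. This field is usc, has stationary increments, and has a unique maximizer on $K$.

Partition the centres $z$ according to the maximizer of $g+\ell$ on $z+K$. On the disjoint tubes making up $\mathcal L+K$, the maximizer lies on $z+\partial K$. Elsewhere it is a point $p\in\Lambda\setminus\mathcal L$. The corresponding cell $W_p$ is $p+K$ with the tubes and the balls of higher points removed. The partition is periodic, and
$$f=L^{-d}\sum_{p\in(\Lambda\setminus\mathcal L)\cap[0,L)^d}1_{p-W_p}.$$

Call the part of $\partial W_p$ on $p+\partial K$ *outer*, and the rest *inner*. Then $\int_{\partial K}f^*$ is the outer area per unit volume.

The inner boundaries of the sets $p-W_p$ lie on finitely many unit spheres and unit cylinders centred on $\Lambda$, with $p-W_p$ on the outside. Distinct surfaces of this kind overlap in zero area; for $d=2$ this uses $2\notin\delta\mathbb Z$. So no jumps cancel, and $|Df|(K^\circ)$ is the inner area per unit volume.

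Almost every interface point of the partition lies on the sphere or cylinder of the higher region and in the open ball of the lower region. Hence the inner area equals the outer area plus the area of the tubes. A tube has area-to-volume ratio $d-1$, and the tubes fill a fraction $P(\tau\in\partial K)$ of space. Therefore
$$|Df|(K^\circ)=\int_{\partial K}f^*+(d-1)P(\tau\in\partial K).$$
Both terms are finite and positive. For the unit ball, this is equality in both (iii) and (iv).

To obtain stationary examples, let $M$ be a large multiple of $L$. Let $s$ be the continuous $M$-periodic function with $s(u)=u$ on $[0,M-\delta]$ that is affine on $[M-\delta,M]$. Replace $\ell(t)$ by $c\,\ell(s(t_1),\dots,s(t_d))$, with $c>0$ so small that this function has sup norm below $1/2$. Take $U$ uniform on $[0,M)^d$.

Interior maximizers are still points of $\Lambda$. The new density $f_M$ is thus $M^{-d}$ times a sum of indicators indexed by $\Lambda\cap[0,M)^d$, and only $O(M^{d-1})$ of these have changed. So $f_M\to f$ uniformly. Both terms on the right of (iii) converge, while $|Df|(K^\circ)\le\liminf|Df_M|(K^\circ)$. Hence neither coefficient can be lowered.

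**(b)** Weiss [W] constructed a random entire function $G$ that is a.s. nonconstant and has translation-invariant law; see also [BGLS]. The field $X(t)=\operatorname{Re}G(t_1+it_2)$ is stationary, harmonic and nonconstant on every ball. Its maximizers on $K$ therefore lie on $\partial K$, and $f\equiv0$.

For uniqueness, note that $m(z)=\max_{z+K}X$ is locally Lipschitz. Where $m$ is differentiable, every maximizer $z+y$ satisfies $\nabla X(z+y)=\nabla m(z)$. By Hopf's lemma this vector is a positive multiple of the unit vector $y$, so it determines $y$. Thus the maximizer is unique for a.e. $z$. By Fubini's theorem and stationarity, it is a.s. unique for $z=0$. ∎

## 5. Proof of Theorem 4

### Necessity

This direction follows the idea of [S2, LSS]. Put
$$l(p)=\inf\{s>0:p-s\succ p\},\qquad r(p)=\inf\{s>0:p+s\succ p\}.$$
Points with $l,r>\varepsilon$ are $\varepsilon$-separated. Let $\nu$ be the intensity, per unit length, of the marks $(l(p),r(p))$ in $(0,\infty]^2$. It is finite away from the axes.

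For $0<p<T$, the conditions $l(p)>p$ and $r(p)>T-p$ imply $p=\tau([0,T])$. This in turn implies the corresponding weak inequalities. By Campbell's formula, the interior density lies between $\nu(l>t,r>T-t)$ and $\nu(l\ge t,r\ge T-t)$. These agree for all but countably many $t$. The atoms
$$a(T)=P(\tau([0,T])=0),\qquad b(T)=P(\tau([-T,0])=0)$$
are nonincreasing.

A stationary real sequence satisfies $P(Z_0>Z_k\text{ for all }k\ge1)=0$. Indeed, a.s. on this event, Poincaré recurrence gives $j\ge1$ with $Z_j>Z_k$ for all $k>j$, so $\limsup Z_k<Z_0$. But recurrence of the events $\{Z_0>c\}$, $c\in\mathbb Q$, gives $\limsup Z_k\ge Z_0$ a.s.

Applying this to $Z_k=\max_{[-2k,-2k+1]}X$ shows that $F_T([T-1,T])\to0$ as $T\to\infty$. Hence $b(\infty)=0$ and $\nu(l=\infty)=0$. If maximizers are a.s. unique, the mirror argument gives $a(\infty)=0$ and $\nu(r=\infty)=0$.

### A discrete construction

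We build a stationary Cartesian tree, using a Markov branching rule in the sense of Aldous. Here $\mathbb N=\{1,2,\dots\}$.

**Lemma 7.** *Let $\mu$ be a probability measure on $\mathbb N\times(\mathbb N\cup\{\infty\})$, and put $G(i,j)=\mu(l\ge i,r\ge j)$. Suppose $\sum_{i+j=n+1}G(i,j)=1$ for all $n\ge1$. Then there is a stationary sequence $(l_k,r_k)_{k\in\mathbb Z}$ with marginal $\mu$ whose open intervals $I_k=(k-l_k,k+r_k)$ satisfy*
$$j\in I_k\setminus\{k\}\ \Longrightarrow\ I_j\subset I_k\setminus\{k\}.\tag{5}$$

*Proof.* The hypothesis says that $l\wedge n+r\wedge n-(l+r)\wedge n$ has $\mu$-mean $1$ for $n\ge1$. Its mean is $0$ for $n=0$. Put $m(n)=\mu(l=n)+\mu(r=n)$. Taking second differences in $n$ gives
$$m(1)=1,\qquad m(n)=\mu(l+r=n)\quad(n\ge2).$$

To *fill* an integer interval of length $s\ge2$, split it into lengths $l,r$ with $l+r=s$, with probability $\mu(l,r)/m(s)$. Then fill both parts independently, stopping at unit intervals.

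Now start from $[0,1]$ and grow. If the current interval has length $s$, do one of the following:

* attach a filled interval of length $l$ on its left, with probability $\mu(l,s)/m(s)$;
* attach a filled interval of finite length $r$ on its right, with probability $\mu(s,r)/m(s)$;
* stop, with probability $\mu(s,\infty)/m(s)$.

After an attachment, the union becomes the current interval, and is regarded as split at the junction. If we stop, call the current interval a *block*. Tile the rest of the line with independent filled blocks, whose length law is proportional to $\mu(\cdot,\infty)$. Every length that occurs has $m>0$, so these rules are well defined.

Let $\theta$ be a complete splitting tree of a finite interval $J\supset[0,1]$. Multiply the transition probabilities and use $m(1)=1$. The probability that $J$ is current at some stage, with tree $\theta$, is
$$m(|J|)\prod_{\text{splits }(l,r)\text{ of }\theta}\frac{\mu(l,r)}{m(l+r)}.\tag{6}$$
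This does not depend on which unit subinterval of $J$ we start from.

Compare the constructions started from $[0,1]$ and from $[1,2]$. In each, (6) shows that with probability $\mu(l,r)$ some current interval is $[1-l,1+r]$ and is split at $1$. Given this event, the tree below that interval and the later growth have the same law in both constructions.

In each construction, the remaining probability $\mu(r=\infty)$ is that of stopping with $1$ as an endpoint of the block. Given that event, both produce a two-sided sequence of independent, identically distributed blocks anchored at $1$.

The two constructions therefore have the same law, which is thus invariant under integer shifts. It follows that every integer $k$ is a.s. either a split point or a block endpoint. In the first case let $l_k,r_k$ be the lengths of the two parts. In the second, let $l_k$ be the length of the block to the left of $k$, and let $r_k=\infty$. By the probabilities just computed, the marginal is $\mu$. Property (5) follows from the nesting of the intervals. ∎

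### Sufficiency

Assume (3). We first record three consequences.

**(A)** For $0<\eta<T$ and Borel $A\subset(0,T-\eta]$, we have $F_T(A+\eta)\le F_{T-\eta}(A)$. The mirror statement also holds. Both are immediate from (3).

**(B)** As $S\to\infty$, $F_{T+S}([S,S+T])\to0$, by dominated convergence. If $a(\infty)=0$ and $\nu(r=\infty)=0$, then also $F_{T+S}([0,T])\to0$.

**(C)** As $T'\downarrow T$, $F_{T'}\to F_T$ weakly. Indeed, the densities on $(0,T)$ increase to that of $F_T$, and $F_{T'}((T,T'))\to0$ by (A). Since total masses are one, $a(T')+b(T')\to a(T)+b(T)$. By monotonicity, each atom converges.

*Step 1: lattice processes.* For $\delta=2^{-h}$, $h\in\mathbb N$, put $G(i,j)=F_{(i+j-1)\delta}([(i-1)\delta,i\delta])$. By (3),
$$G(i,j)=\int_0^\delta\nu\big(l>(i-1)\delta+u,\ r>j\delta-u\big)\,du+1_{\{i=1\}}a(j\delta)+1_{\{j=1\}}b(i\delta).$$
Each term is the joint tail function of a measure on $\mathbb N\times(\mathbb N\cup\{\infty\})$. Also $\sum_{i+j=n+1}G(i,j)=1$, because $F_{n\delta}$ is a probability measure without interior atoms. In particular $G(1,1)=1$, and Lemma 7 applies.

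By (5), $k$ is the leftmost maximizer of $j\mapsto|I_j|$ on $I_k\cap\mathbb Z$. The events $\{I_k\supset\{1,\dots,n\}\}$, $1\le k\le n$, are therefore disjoint. Their probabilities $G(k,n+1-k)$ sum to one, so a.s. exactly one of them occurs.

Rescale by $\delta$, and from now on write $I_p$ for the rescaled interval of $p\in\delta\mathbb Z$. Define
$$X_\delta(p)=\frac{|I_p|}{1+|I_p|}\quad(p\in\delta\mathbb Z),\qquad X_\delta=0\text{ elsewhere},$$
with value $1$ when $|I_p|=\infty$. Let $\tau_\delta$ be the top of $X_\delta$ on $[0,T]$. We have shown that $I_{\tau_\delta}\supset[0,T]$ a.s. Moreover, $\tau_\delta$ can be coupled within distance $\delta$ of a variable with law $F_{n\delta}$, where $n=\lfloor T/\delta\rfloor+1$. By (C),
$$\tau_\delta\Rightarrow F_T\quad\text{for every }T.\tag{7}$$

*Step 2: a limit process.* The usc functions $\mathbb R\to[0,1]$ form a compact metrizable space in the sup-vague topology [V]. In it, $g_j\to g$ means
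$$\limsup_j\max_Cg_j\le\max_Cg\quad(C\text{ compact}),\qquad\liminf_j\sup_Og_j\ge\sup_Og\quad(O\text{ open}).$$
Its Borel σ-field is generated by the maxima over compact sets, and shifts act continuously.

Along a subsequence, $X_\delta$ converges in law to a process $X$. The law of $X$ is invariant under dyadic shifts, hence under all shifts. By Skorokhod's theorem, we may assume a.s. convergence.

Lemma 5(a) gives $\max_JX_\delta\to\max_JX$ a.s. for each fixed nondegenerate compact interval $J$. Consequently, all limit points of $\tau_\delta$ maximize $X$ on $[0,T]$. It remains to exclude a new maximizer further to the left.

*Step 3: near ties are unlikely.* Write $p=\tau_\delta$ and fix $0<\varepsilon<T$. Let $E_{\delta,\gamma}$ be the event that some lattice point $q\in[0,p-\varepsilon]$ has $X_\delta(q)>X_\delta(p)-\gamma$. We claim that
$$\lim_{\gamma\downarrow0}\limsup_{\delta\to0}P(E_{\delta,\gamma})=0.\tag{8}$$

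Fix $S\in\mathbb N$ and a dyadic $\eta\in(0,\varepsilon)$. If $-S\in I_p$, then the top of $X_\delta$ on $[-S,T]$ lies in $[0,T]$. By (7), the upper limit of the probability of this is at most $F_{T+S}([S,S+T])$.

Suppose instead that $-S\notin I_p$ and $E_{\delta,\gamma}$ occurs. By (5), $I_q\subset I_p\cap(-\infty,p)$, so $|I_q|\le S+T$. For $\gamma$ small enough, depending only on $S,T,\eta$, it follows that $|I_p|<|I_q|+\eta$.

Since $T\in I_p$, the right endpoint of $I_q$ then exceeds $T-\eta$. So $p>T-\eta$, and $q$ beats every point of $(q,T-\eta]$. The top $p'$ of $X_\delta$ on $[0,T-\eta]$ therefore satisfies
$$p'\le q\le T-\varepsilon<p.$$
In general, $p'>T-\varepsilon$ implies $p>T-\varepsilon$. Hence the event $\{p'\le T-\varepsilon<p\}$ has probability $P(p>T-\varepsilon)-P(p'>T-\varepsilon)$. By (7) and (A), this converges to
$$F_T([T-\varepsilon,T])-F_{T-\eta}([T-\varepsilon,T-\eta])\le F_T([T-\varepsilon,T-\varepsilon+\eta]).$$
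Letting $\eta\to0$ and $S\to\infty$, and using (B), proves (8).

*Step 4: conclusion.* Let $\tau$ be the leftmost maximizer of $X$ on $[0,T]$, and let $0<c<T$. On $\{\tau\le c\}$, both $\max_{[0,c]}X_\delta$ and $\max_{[0,T]}X_\delta$ converge a.s. to $X(\tau)$. By (8),
$$P(\tau\le c,\ \tau_\delta\ge c+\varepsilon)\to0.$$
Using finitely many values of $c$ gives $P(\tau_\delta\ge\tau+2\varepsilon)\to0$. Step 2 gives $\liminf\tau_\delta\ge\tau$ a.s. Hence $\tau_\delta\to\tau$ in probability, and $\tau\sim F_T$ by (7). The process $X$ does not depend on $T$, so it realizes the whole family.

Finally, suppose $a(\infty)=0$ and $\nu(r=\infty)=0$. Then the mirror images of Steps 3 and 4 apply, with the windows $[0,T+S]$ and $[\eta,T]$. They show that $\tau_\delta$ also converges in probability to the rightmost maximizer of $X$ on $[0,T]$. The maximizer is therefore a.s. unique. ∎
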